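\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\dv}{div}
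\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{Maps of normal varieties in Cox coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown and Buczy\'nski showed that a rational map of complex toric varieties can be written in Cox coordinates once roots are allowed. Buczy\'nski and K\k{e}dzierski extended this to Mori dream spaces in characteristic zero. We prove it for all normal varieties over any field, with no finite generation hypothesis. The orders of the roots along divisors in the domain of the map are bounded in terms of the target alone, and preimages of subschemes are computed exactly, even over the singular locus. Descriptions of maps to a given target are always unique up to rescaling if and only if the target is numerically $\QQ$-factorial. For toric targets we find the optimal order of the roots.
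\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification 2020:} Primary 14C20; Secondary 14E05, 14M25.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A map to projective space is specified by its effect on the homogeneous coordinates. We do the same for a rational map $\varphi\colon X\dashrightarrow Y$ of arbitrary normal varieties, taking the Cox rings as coordinate rings. The Cox ring of $Y$ contains an equation for every effective Weil divisor, so the task is to pull back all Weil divisors at once.

Cox \cite{Cox} treated morphisms to smooth toric varieties. Singular targets require roots. Brown and Buczy\'nski \cite[Theorem~1.1]{BB} proved that every rational map of complex toric varieties has a \emph{complete description} by radicals. It computes images of points, pullbacks of Cartier divisors, images of subschemes, and preimages of subschemes over the smooth locus. Buczy\'nski and K\k{e}dzierski \cite{BK} proved existence for varieties with finitely generated Cox ring over an algebraically closed field of characteristic zero. For morphisms of $\QQ$-factorial varieties of that kind, Hochenegger and Martinengo \cite{HM} constructed a unique minimal lift using root stacks. Ma\'ndziuk \cite{Ma} computed direct and inverse images of sheaves when no roots are needed. The valuative criterion of Bejleri, Inchiostro and Satriano \cite{BIS} solves the corresponding problem over a discrete valuation ring for stacks of finite type with a good moduli space. When applied to Cox rings, all of these results need finite generation.

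Our main result, Theorem~\ref{thm:main}, assumes only that $X$ and $Y$ are normal. Two further results describe the set of solutions.
\begin{description}
\item[Classification:] up to rescaling, normalised complete descriptions are the rational points of a compact convex set, whose dimension we compute (Theorem~\ref{thm:class}).
\item[Optimal roots:] for toric $Y$, we determine the integers $r$ such that $r$-th roots suffice for every map to $Y$ (Theorem~\ref{thm:toric}).
\end{description}

Existence rests on a variant of Mumford's pullback on surfaces \cite{Mu}. Other extensions of it to higher dimension are due to de Fernex and Hacon \cite{dFH}, whose pullback is not additive; to Enokizono \cite[Appendix~A]{En}, who treats centres of codimension two; and to Schr\"oer \cite{Sch}, who keeps the projection formula and must therefore restrict the morphism. Our linear algebra is that of Mumford and Schr\"oer, but we impose just one numerical condition for each exceptional divisor. Numerically $\QQ$-Cartier divisors come from \cite{BdFF} and \cite[\S5]{BdFFU}; see \cite[\S4]{dFDTT} for positive characteristic. For birational maps over $\CC$, our uniqueness statement is close to the valuative characterisation of these divisors in \cite{BdFF,BdFFU}. Maps whose image lies in the singular locus need the additional descent argument of \S\ref{sect:num}.

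The introduction continues with examples and precise statements. Section~\ref{sect:pullback} constructs the pullback and proves the descent result. Section~\ref{sect:orders} solves the problem along one prime divisor of $X$. Section~\ref{sect:descriptions} assembles these solutions into descriptions, and Section~\ref{sect:geometry} computes images and preimages.

The ground field $k$ is arbitrary. A variety is an integral separated scheme of finite type over $k$, and points need not be closed. A divisor is \emph{effective near $y$} if its components through $y$ have nonnegative coefficients.

\subsection{Three examples}

\subsubsection{The cone over a quadric surface}\label{ex:conifold}
Let $Y$ be the affine toric variety with Cox ring $k[y_1,\dots,y_4]$ and weights $(1,1,-1,-1)$. As observed in \cite[\S4.5]{BB}, the expressions $[x^t,x^t,x^{1-t},x^{1-t}]$ with $t\in[0,1]\cap\QQ$ are complete descriptions of one map $\mathbb A^1\to Y$. The interval is the convex set of Theorem~\ref{thm:class}. Its endpoints involve no roots, and Theorem~\ref{thm:toric} shows that no map to this $Y$ needs any.

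\subsubsection{A cone over a K3 surface}\label{ex:K3}
Let $T$ be a complex K3 surface with Picard lattice $\langle4\rangle\oplus\langle-4\rangle\oplus\langle-4\rangle$; one exists by \cite[Corollary~2.9]{Mo}. It has no $(-2)$-curves, so its closed effective cone is round and the first basis vector $A$ may be taken ample. The threefold $Y=\Spec\bigoplus_nH^0(T,nA)$ has class group $\ZZ^2$. Its Cox ring is that of $T$, which is not finitely generated. Nevertheless the resolution of $Y$ by the total space of $\cO_T(-A)$ has complete descriptions. They correspond to the rational points of a disc (Example~\ref{ex:disc}).

\subsubsection{The preimage of a line}
For the map $[x_1,x_2,x_3]\mapsto[x_1,x_2,x_3^2]$ from $\PP^2$ to $\PP(1,1,2)$, substitution in $\langle y_1\rangle$ misses an embedded point of the preimage of the line $y_1=0$ \cite[\S1.1.4]{BB}. The ideal $\langle y_1^2,y_1y_2\rangle$ defines the same line and gives the right answer. In \cite[\S5.3]{BB} such ideals are obtained when a toric target has enough Cartier divisors. We show that one canonical ideal works on every normal target.

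\subsection{Maps in Cox coordinates}

\subsubsection{Cox coordinates on normal varieties}

Let $X$ be a normal variety with function field $K(X)$ and group of Weil divisors $\Div(X)$. The principal divisors form a free abelian group, so we can fix a homomorphism $s$ from this group to $K(X)^*$ with $\dv s(E)=E$. Put
\[
\Sec(X)=\cO(X)^*\times\Div(X)\ \subset\ \Rad(X)=\overline{\cO(X)^*}\times\Div(X)_\QQ ,
\]
where the bar denotes a divisible hull. We write these groups multiplicatively, and $(h)$ denotes the second component of $h$. Embed $K(X)^*$ by $q\mapsto(q/s(\dv q),\dv q)$. Then $\Sec(X)/K(X)^*=\Cl(X)$, and every element of $\Rad(X)$ has a power in $\Sec(X)$. We call the elements of the two groups \textbf{rational sections} and \textbf{radical sections}.

Each coset of $K(X)^*$ in $\Rad(X)$, together with zero, is a line over $K(X)$. The direct sum of these lines is a graded ring whose nonzero homogeneous elements form $\Rad(X)$. For a nonempty open $V\subset X$, let $\cR_X(V)$ be the subring of sums of radical sections $h$ with $(h)|_V\ge0$. Its graded pieces are the sections of the sheaves $h\,\cO_X(\lfloor(h)\rfloor)$. Thus $\cR_X$ is a quasicoherent algebra with degree zero part $\cO_X$.

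The pieces with degree in $\Cl(X)$ form the \textbf{Cox sheaf} $\cS_X$, and the \textbf{Cox ring} is $S[X]=\cS_X(X)$. The usual Cox rings \cite[\S1.4]{ADHL} arise in this way, and our results hold for every choice of $s$. For a complex toric variety one recovers the Cox ring of \cite{BB}, with the coordinates of any torus factor inverted. Radical sections are then the homogeneous multi-valued sections of that paper, with all roots fixed in advance.

For nonzero homogeneous $g\in S[X]$ put $X_g=X\setminus\Supp(g)$. By definition
\begin{equation}\label{eq:loc}
\cS_X(V)[g^{-1}]=\cS_X(V\cap X_g),\qquad \cR_X(V)[g^{-1}]=\cR_X(V\cap X_g).
\end{equation}
Every nonempty affine open set is some $X_g$, because its complement has pure codimension one. Let $\pi_X\colon\widehat X=\Spec_X\cS_X\to X$ be the projection. If $X_g$ and $X_{g'}$ are affine, so is their intersection $X_{gg'}$. Hence \eqref{eq:loc} gives
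\begin{equation}\label{eq:affine}
\pi_X^{-1}(X_g)=\{\xi\in\widehat X\mid g(\xi)\ne0\}=\Spec S[X][g^{-1}]\qquad\text{when $X_g$ is affine.}
\end{equation}
In particular $\widehat X$ is open in $\Spec S[X]$. A homogeneous ideal $I\subset S[X]$ \textbf{defines} the subscheme whose ideal sheaf is the degree zero part of $I\cS_X$.

\subsubsection{The main results}

For a rational map $\varphi\colon X\dashrightarrow Y$ of normal varieties, let $U=\Reg\varphi$ be its domain, and let $\eta\in Y$ be the image of the generic point. Put $\widetilde U=\Spec_U(\cR_X|_U)$ and $\Gamma=\cR_X(U)$. Let $\Div_\eta(Y)$ be the group of divisors whose support does not contain $\eta$.

\begin{defin}
A \textbf{complete description} of $\varphi$ is a homomorphism of $\cO_Y$-algebras
\[
\Phi^*\colon\cS_Y\longrightarrow\varphi_*(\cR_X|_U)
\]
that takes homogeneous sections to homogeneous sections, possibly zero. It is \textbf{normalised} if $\Phi^*f=0$ for every homogeneous $f\in S[Y]$ with $\eta\in\Supp(f)$. A \textbf{rescaling} multiplies each $\Phi^*f$ by $\omega(\deg f)$, where $\omega$ is a homomorphism from $\Cl(Y)$ to the group of homogeneous units of $\Gamma$.
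\end{defin}

By \eqref{eq:loc}, a complete description is determined by the ring homomorphism $\Phi^*\colon S[Y]\to\Gamma$. Geometrically it is a morphism $\Phi\colon\widetilde U\to\widehat Y$ lifting $\varphi$ on all of $U$, which is the complete agreement condition of \cite{BB}. If $\varphi$ is dominant, every complete description is normalised.

\begin{thm}\label{thm:main}
Let $Y$ be a normal variety over a field. There is an integer $r\ge1$, depending only on $Y$, such that every rational map $\varphi\colon X\dashrightarrow Y$ from a normal variety has a normalised complete description with the following properties.
\begin{enumerate}
\item[(i)] Let $\xi$ be a geometric point of $\widehat X$ over $x\in U$. For every choice of values of the roots at $\xi$, that is, every lift of $\xi$ to $\widetilde U$, the values of the $\Phi^*f$ are the Cox coordinates of a point of $\widehat Y$ over $\varphi(x)$.
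\item[(ii)] The rule $(f)\mapsto(\Phi^*f)|_U$ is a homomorphism $\Div_\eta(Y)\to\frac1r\Div(U)$. It preserves effectivity and equals $\varphi^*$ on Cartier divisors.
\item[(iii)] Let $I_A$ define a closed subscheme $A\subset X$. The homogeneous $f\in S[Y]$ with $\Phi^*f\in H^0(U,I_A\cR_X)$ generate an ideal defining the scheme-theoretic image of $A\cap U$.
\item[(iv)] Let $B\subset Y$ be a closed subscheme and put $I_B=H^0(Y,\cI_B\cS_Y)$. Then $I_B$ defines $B$, and $\Phi^*(I_B)\Gamma\cap S[X]$ defines $\varphi^{-1}(B)$ on all of $U$. Over a locally factorial open subset of $Y$, any ideal defining $B$ may replace $I_B$.
\item[(v)] If $\Cl(Y)$ is finitely generated, there are finitely many $r$-th roots of rational sections such that each nonzero $\Phi^*f$, with $f$ homogeneous, is a rational section times a monomial in these roots.
\end{enumerate}
\end{thm}

Part (v) can fail without its hypothesis (Example~\ref{ex:elliptic}). Remark~\ref{rem:span} compares (iii) with the formula of \cite{BB}.

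Let $P$ be a prime divisor of $U$. Write $y_P\in Y$ for the image of its generic point, and put $v_P(q)=\ord_P\varphi^*q$ for $q\in\cO_{Y,\eta}^*$. Define $\Delta_P$ to be the set of homomorphisms $\lambda\colon\Div_\eta(Y)\to\RR$ such that
\begin{equation}\label{eq:Delta}
\lambda(\dv q)=v_P(q)\ \text{ for } q\in\cO_{Y,\eta}^*,\qquad
\lambda(D)\ge0\ \text{ if $D$ is effective near $y_P$.}
\end{equation}
We call $\lambda$ \emph{rational} if its values lie in $\QQ$. Let $n_P$ be the dimension of $\Div_\eta(Y)_\QQ$ modulo those of its elements that are numerically $\QQ$-Cartier at $y_P$ (Definition~\ref{def:num}).

\begin{thm}\label{thm:class}
Let $Y$ be a normal variety.
\begin{enumerate}
\item[(i)] For any $\varphi\colon X\dashrightarrow Y$ with $X$ normal, the normalised complete descriptions up to rescaling correspond bijectively to the rational points of $\prod_P\Delta_P$.
\item[(ii)] Each $\Delta_P$ is a nonempty compact convex set of finite dimension $n_P$, and its rational points are dense. Moreover $n_P=0$ for all but finitely many $P$.
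\item[(iii)] Every rational map from a normal variety to $Y$ has exactly one complete description up to rescaling if and only if $Y$ is numerically $\QQ$-factorial.
\end{enumerate}
\end{thm}

For instance, uniqueness holds for maps to any normal surface. We do not claim that the integer $r$ in our proof of Theorem~\ref{thm:main} is the least possible. In the toric case there is an exact answer.

\begin{thm}\label{thm:toric}
Let $Y$ be the toric variety of a fan $\Sigma$ in a lattice $N$, and identify rays with their primitive vectors. Let $N'$ be the intersection of $N$ with the linear span of $\Sigma$. For an integer $r\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] Every rational map from a normal variety to $Y$ has a complete description in which each nonzero $\Phi^*f$, with $f$ homogeneous, is an $r$-th root of a rational section.
\item[(b)] This holds for every rational map $\mathbb A^1\dashrightarrow Y$.
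\item[(c)] $rN'\subset\sum_{\rho\in\Sigma(1)}\ZZ\rho$, and $r(\sigma\cap N)\subset\sum_{\rho\in\sigma(1)}\ZZ_{\ge0}\,\rho$ for every $\sigma\in\Sigma$.
\end{enumerate}
\end{thm}

\section{Pulling back Weil divisors}\label{sect:pullback}

Throughout this section $Y$ is a normal variety. By de Jong's theorem \cite[Theorem~4.1]{dJ} there is a proper, surjective, generically finite morphism $p\colon Y'\to Y$, with $Y'$ open in a regular projective variety. We call this a \emph{regular alteration}. Fix one, together with an ample divisor $H$ on $Y'$.

\subsection{An additive pullback}

Let $E_1,\dots,E_e$ be the prime divisors of $Y'$ whose images have codimension at least two; we call them exceptional. Any other prime divisor maps onto a prime divisor of $Y$, at whose generic point every $D\in\Div(Y)$ is Cartier. Pulling back there defines a divisor $D'$ on $Y'$ with no exceptional components.

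The generic fibre $F_j$ of $E_j\to p(E_j)$ is a projective variety of positive dimension over the function field of $p(E_j)$. For a divisor $G$ on $Y'$ put
\[
\deg_jG=(G\cdot H^{\dim F_j-1})_{F_j}.
\]
This vanishes on principal divisors. For a prime divisor $Q\ne E_j$ it is nonnegative, and it is positive exactly when $Q$ meets $F_j$. For $y\in Y$ let $J_y=\{j\mid y\in p(E_j)\}$. If $j\in J_y$, then only prime divisors $Q$ with $y\in p(Q)$ contribute to $\deg_j$.

\begin{lemma}\label{lem:neg}
Let $G=\sum a_iE_i$ with $a_i\in\QQ$. If $\deg_jG\le0$ for all $j\in J_y$, then $a_j\ge0$ for all $j\in J_y$.
\end{lemma}

\begin{proof}
For $j\in J_y$, a closed point of $F_j$ has codimension at least two in $Y'$, so it lies on infinitely many prime divisors. Choose a nonexceptional one, $Q_j$. Then $p(Q_j)\supset p(E_j)$. Take a nonzero $g\in\cO_{Y,y}$ vanishing on all these $p(Q_j)$, and write
\[
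\dv(p^*g)=(\dv g)'+G_0,\qquad G_0=\sum b_iE_i.
\]
For $j\in J_y$ we have $b_j>0$. We also have $\deg_jG_0=-\deg_j(\dv g)'<0$, because $\dv g$ is effective near $y$ and $(\dv g)'$ contains $Q_j$.

Suppose that $c=\max_{j\in J_y}(-a_j/b_j)$ is positive and is attained at $j$. Then $\deg_j(G+cG_0)<0$. But $G+cG_0$ has coefficient zero along $E_j$ and nonnegative coefficients along all $E_i$ with $i\in J_y$. So $\deg_j(G+cG_0)\ge0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:sharp}
There are an integer $\delta\ge1$ and a homomorphism $p^\sharp\colon\Div(Y)\to\frac1\delta\Div(Y')$ such that:
\begin{enumerate}
\item[(i)] $p^\sharp\dv q=\dv p^*q$ for $q\in K(Y)^*$;
\item[(ii)] if $D$ is effective near $y$, then $p^\sharp D$ is effective near every point of $p^{-1}(y)$.
\end{enumerate}
In particular $\Supp p^\sharp D\subset p^{-1}(\Supp D)$.
\end{prop}

\begin{proof}
If $G=\sum a_iE_i$ has $\deg_jG=0$ for all $j$, then Lemma~\ref{lem:neg} applied to $\pm G$ gives $G=0$. So the integer matrix $(\deg_jE_i)$ is nonsingular. Let $\delta$ be the absolute value of its determinant. Define $p^\sharp D=D'+\sum a_iE_i$ by requiring $\deg_jp^\sharp D=0$ for all $j$. Uniqueness of the $a_i$ gives additivity and (i).

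If $D$ is effective near $y$, then $\deg_jD'\ge0$ for $j\in J_y$. Lemma~\ref{lem:neg} gives $a_j\ge0$ for these $j$, which proves (ii). The last statement is (ii) applied to $\pm D$.
\end{proof}

For an integral curve $C$ in a fibre $p^{-1}(y)$, put $\mu_C(D)=p^\sharp D\cdot C$, the degree being taken over the residue field $\kappa(y)$. As $y$ and $C$ vary, these functionals span a finite-dimensional space. Indeed, divisors on $Y'$ extend to a regular projective compactification, whose N\'eron--Severi group has finite rank.

\subsection{Numerically $\QQ$-Cartier divisors}\label{sect:num}

Fix $y\in Y$, and let $R=\cO_{Y,y}$ with maximal ideal $\fm$. A \emph{model} is a normal integral scheme that is projective and birational over $\Spec R$.

\begin{defin}\label{def:num}
A $\QQ$-divisor $D$ is \textbf{numerically $\QQ$-Cartier at $y$} if $D|_{\Spec R}$ is the pushforward of a $\QQ$-Cartier $\QQ$-divisor $L$ on a model $Y_0$, where $L$ has degree zero on every curve in the closed fibre. The variety $Y$ is \textbf{numerically $\QQ$-factorial} if this holds for all $D$ and $y$.
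\end{defin}

These divisors form a $\QQ$-vector space, since any two models are dominated by a third.

\begin{lemma}\label{lem:norm}
If $\mu_C(D)=0$ for all curves $C\subset p^{-1}(y)$, then $D$ is numerically $\QQ$-Cartier at $y$.
\end{lemma}

\begin{proof}
We may assume that $p^\sharp D$ is integral. By flattening \cite[Th\'eor\`eme~5.2.2]{RG} there is a model $Y_0$ over which the strict transform $\tau\colon Y_0'\to Y_0$ of $p$ is flat, and hence finite. Pull $p^\sharp D$ back to $Y_0'$ and let $L$ be its norm under $\tau$. Then $L$ is Cartier and pushes forward to $(\deg p)D$. Its degree on a curve $C$ in the closed fibre is the degree of $p^\sharp D$ on $\tau^{-1}(C)$, which is zero.
\end{proof}

For the rest of the section fix $D$, $Y_0$ and $L$ as in Definition~\ref{def:num}, scaled so that $L$ is Cartier. Let $\ft\subset R$ be the ideal of $\Supp D$. Our aim is to replace $Y_0$ by a model that differs from $\Spec R$ only over $V(\ft)$.

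\begin{lemma}\label{lem:basic}
The divisor $L$ is numerically trivial on every geometric fibre of $Y_0\to\Spec R$. It is effective over every open set on which $D$ is effective. In particular it is supported over $V(\ft)$.
\end{lemma}

\begin{proof}
The model $Y_0$ is the blow up of an ideal of $R$, so it has an ample Cartier divisor $A\le0$. For all $m\in\ZZ$ the divisor $A-mL$ is ample on the closed fibre, and hence ample. This gives the first claim.

Let $m>0$, and let $D$ be effective on an open set $V$. Some multiple $l(A-mL)$ is generated by its sections $g\in K(Y)$. Pushing forward gives $\dv g\ge lmD$, so these $g$ are regular on $V$. Hence $mL-A\ge0$ over $V$. Now let $m\to\infty$. For the last claim, apply this to $\pm D$.
\end{proof}

A \emph{valued point} is a morphism $a\colon\Spec V\to Y_0$, where $V$ is a valuation ring of any rank and the generic point does not lie over $V(\ft)$. A local equation of $L$ then has a value $a^*L$ in the value group of $V$.

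\begin{lemma}\label{lem:balanced}
If two valued points $a_1,a_2\colon\Spec V\to Y_0$ induce the same map to $\Spec R$, then $a_1^*L=a_2^*L$.
\end{lemma}

\begin{proof}
Extend $V$ so that its fraction field is algebraically closed. Then $(a_1,a_2)$ factors through the normalisation $T$ of an irreducible component of $Y_0\times_RY_0$ that does not lie over $V(\ft)$. It suffices to show that the two pullbacks of $L$ to $T$ agree, and this can be checked in codimension one. We may therefore assume that $V$ is a discrete valuation ring, essentially of finite type over $k$.

The fibres of $Y_0\to\Spec R$ are geometrically connected, by Zariski's connectedness theorem. After a finite extension of $V$, the generic points of $a_1$ and $a_2$ are thus joined in the generic fibre of $Y_0\times_RV$ by a chain of images of smooth, projective, geometrically connected curves, linked at rational points. So we may assume that both come from rational points of one such curve.

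By resolution of excellent surfaces \cite{Li}, this curve has a regular projective model over $V$ that maps to $Y_0$. By Lemma~\ref{lem:basic}, the pullback of $L$ is supported in the closed fibre and has degree zero on each component of it. Zariski's lemma \cite[Theorem~9.1.23]{Liu} says that such a divisor is a rational multiple of the fibre. It therefore has the same order along any two sections.
\end{proof}

The next proof uses the space of valuations and admissible blow ups, as in Raynaud's approach to rigid geometry.

\begin{prop}\label{prop:descent}
There is an ideal $\fa\subset R$ containing a power of $\ft$ whose normalised blow up $Y_1$ carries a $\QQ$-Cartier $\QQ$-divisor $L_1$ such that $L$ and $L_1$ have the same pullback to a common model.
\end{prop}

\begin{proof}
Let $\cV$ be the set of valuation rings $\cO_w$ of $K(Y)$ containing $R$. It is compact in the constructible topology, which is generated by the sets $\{w(g)\ge0\}$ and their complements. On any blow up of $\Spec R$, the valuations centred in a given open set form an open and closed subset of $\cV$. Those centred at a given point form a closed subset.

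Call an ideal \emph{admissible} if it contains a power of $\ft$. Write $w'\sim w$ if $w$ and $w'$ have the same centre on the blow up of every admissible ideal.

\paragraph{Step 1: for each $w$ there are $n\ge1$ and $g\in K(Y)^*$ with $n\,w'(L)=w'(g)$ for all $w'\sim w$.}
If $w(\ft)=0$, take $g=1$. Otherwise $\fq_w=\bigcap_l\ft^l\cO_w$ is a prime ideal not containing $\ft$. The map $R\to\cO_w/\fq_w$ has a prime kernel $\fp$ and induces a valuation $u$ of $\kappa(\fp)$.

We claim that $(\fp,u)$ depends only on the class of $w$. For $b,c\in R$, the inequality
\begin{equation}\label{eq:gen}
w(c)\le\min\{w(b),\,l\,w(\ft)\}
\end{equation}
says that $c$ generates the admissible ideal $(b,c)+\ft^l$ at the centre of $w$ on its blow up. So it depends only on the class. Now $c\notin\fp$ exactly when \eqref{eq:gen} holds for $b=0$ and some $l$. For such $c$, we have $u(c)\le u(b)$ exactly when \eqref{eq:gen} holds for some $l$. This proves the claim.

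Choose a closed point of the fibre of $Y_0$ over $\fp$, and extend $u$ to its residue field. By properness this gives a valued point $a_0$. The field extension is finite, so $n\,a_0^*L=u(g)$ for some $n\ge1$ and $g\in R_\fp^*$.

Let $w'\sim w$, and let $\ell$ be an equation of $L$ at the centre of $w'$. Both $a_0$ and $\Spec(\cO_{w'}/\fq_{w'})\to Y_0$ are valued points over $(\kappa(\fp),u)$. Embed their fields in a common valued extension and apply Lemma~\ref{lem:balanced}. It shows that $\ell^n/g$, which is a unit of $(\cO_{w'})_{\fq_{w'}}$, has residue a unit of $\cO_{w'}/\fq_{w'}$. Hence $\ell^n/g$ is a unit of $\cO_{w'}$, as required.

\paragraph{Step 2: the equality holds near the centre of $w$ on one blow up.}
The set $\Omega=\{w'\mid n\,w'(L)=w'(g)\}$ is open in $\cV$ and contains the class of $w$. Admissible blow ups form a directed system, by taking products of ideals. By compactness there is one of them such that $\Omega$ contains all valuations having the same centre $z$ on it as $w$.

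Take a model dominating this blow up and $Y_0$. A normal local domain is the intersection of the valuation rings that dominate it. So the support of $nL-\dv g$ on this model misses the fibre over $z$. By properness it misses the preimage of a neighbourhood $O$ of $z$. Thus every valuation centred in $O$ lies in $\Omega$.

\paragraph{Step 3: gluing.}
By compactness, finitely many of the sets $O$ account for all valuations in $\cV$. We may take the same $n$ for all of them. Let $\fa$ be the product of the corresponding admissible ideals. The preimages of the sets $O$ cover $Y_1$, and the ratios of the corresponding functions $g$ are units on overlaps. These functions define the Cartier divisor $nL_1$.
\end{proof}

The pair $(Y_1,L_1)$ again satisfies Definition~\ref{def:num}, so Lemma~\ref{lem:basic} applies to it. Write $\fa\cO_{Y_1}=\cO_{Y_1}(-G)$. Then $G$ is effective and supported over $V(\ft)$, and
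\begin{equation}\label{eq:ample}
mL_1-G\ \text{ is ample for every } m\in\ZZ .
\end{equation}

\begin{cor}\label{cor:nil}
If $D$ is effective and $y\in\Supp D$, then $1\in\fm\cdot\cO_Y(nD)_y$ for some $n\ge1$.
\end{cor}

\begin{proof}
Here $\fm\supset\ft$, so we may replace $\fa$ by $\fa\fm$. Then $\fm\cO_{Y_1}=\cO_{Y_1}(-F)$ with $F\le G$. The divisor $L_1$ is effective and meets every fibre over $\Supp D$. These fibres are connected and $L_1$ is numerically trivial on them, so its support contains them. Hence $M=mL_1-G$ is an effective ample Cartier divisor for some $m>0$.

Generators of $\fm$ give a surjection $\cO_{Y_1}^{\oplus b}\to\cO_{Y_1}(-F)$. Twist it by $lM+F$. For $l\gg0$, Serre vanishing gives
\[
1\in H^0(Y_1,lM)=\fm\cdot H^0(Y_1,lM+F)\subset\fm\cdot\cO_Y(lmD)_y.\qedhere
\]
\end{proof}

\section{Orders of vanishing along a divisor}\label{sect:orders}

Fix $\varphi\colon X\dashrightarrow Y$ and a prime divisor $P$ of $U$. Write $y=y_P$, $v=v_P$ and $R=\cO_{Y,y}$, and let $\fp\subset R$ now denote the prime ideal of $\eta$. By \eqref{eq:Delta}, an element of $\Delta_P$ vanishes on divisors that miss $y$.

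\subsection{A solution with bounded denominator}

\begin{prop}\label{prop:exist}
There is an integer $r_0\ge1$, depending only on $Y$, such that $\Delta_P$ has an element with values in $\frac1{r_0}\ZZ$.
\end{prop}

\begin{proof}
First, there is an integer $d$ such that every point of $Y$ has a preimage in $Y'$ with residue extension of degree at most $d$. Indeed, let $Z\subset Y$ be a closed subvariety, and take a closed point of the fibre over its generic point. The closure of this point is finite and flat over a dense open subset of $Z$. Noetherian induction now gives $d$. Put $r_0=\delta\cdot d!$, with $\delta$ as in Proposition~\ref{prop:sharp}.

Choose such a preimage $\eta'$ of $\eta$, and a composite $K'$ of the fields $K(X)$ and $\kappa(\eta')$ over $\kappa(\eta)$. Then $[K':K(X)]\le d$, so $\ord_P$ extends to a valuation $w$ of $K'$ with values in $\frac1{d!}\ZZ$. By properness, $\Spec\cO_w\to Y$ lifts to $a\colon\Spec\cO_w\to Y'$. The lift sends the generic point to $\eta'$ and the closed point into $p^{-1}(y)$.

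For $D\in\Div_\eta(Y)$, the Cartier divisor $\delta p^\sharp D$ misses $\eta'$. So $\lambda(D)=w(a^*p^\sharp D)$ is defined and lies in $\frac1{r_0}\ZZ$. The two parts of Proposition~\ref{prop:sharp} give the two conditions \eqref{eq:Delta}.
\end{proof}

\subsection{The convex set of solutions}

\begin{lemma}\label{lem:upper}
If $D\in\Div_\eta(Y)_\QQ$ is numerically $\QQ$-Cartier at $y$, then all elements of $\Delta_P$ take the same value on $D$.
\end{lemma}

\begin{proof}
Scale $D$ and take $Y_1$, $L_1$ and $G$ as in \eqref{eq:ample}. Since $\eta\notin\Supp D$, the map $Y_1\to\Spec R$ is an isomorphism near $\eta$, and $L_1$ and $G$ miss $\eta$. Let $a\colon\Spec\cO_{X,P}\to Y_1$ be the lift of $\varphi$.

Fix $m\in\ZZ$. By \eqref{eq:ample} there are $l\ge1$ and $g\in K(Y)^*$ such that $\dv g-l(mL_1+G)$ is effective and misses the image of $a$. Then $g\in\cO_{Y,\eta}^*$ and $v(g)=l(m\,a^*L_1+a^*G)$. Pushing forward shows that $\dv g-lmD$ is effective near $y$. So every $\lambda\in\Delta_P$ satisfies
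\[
m\,\lambda(D)\le m\,a^*L_1+a^*G .
\]
Letting $m\to\pm\infty$ gives $\lambda(D)=a^*L_1$.
\end{proof}

For the opposite bound we use two classical results.
\begin{itemize}
\item \emph{Izumi's theorem}, in the form due to Rees \cite{Re,HS}. For a divisorial valuation $w$ centred at the maximal ideal $\fm$ of an excellent normal local domain, there is a constant $c$ with $w(q)\le c\ord_\fm(q)$ for all nonzero $q$ in the domain.
\item \emph{The M.~Riesz extension theorem.} Let a $\QQ$-vector space be preordered by a convex cone, and suppose every element is bounded above by an element of a given subspace. Then every positive linear map from the subspace to $\RR$ has a positive linear extension.
\end{itemize}
We preorder $\Div_\eta(Y)_\QQ$ by effectivity near $y$. Every element is bounded above by some $\dv q$ with $q\in R\setminus\fp$, because the ideal of a divisor missing $\eta$ is not contained in $\fp$.

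\begin{lemma}\label{lem:lower}
For each integral curve $C\subset p^{-1}(y)$, a positive multiple of $\mu_C|_{\Div_\eta(Y)}$ is a difference of two elements of $\Delta_P$.
\end{lemma}

\begin{proof}
Let $\overline C$ be the closure of $C$ in $Y'$. Take a regular alteration $Y''$ of the blow up of $\overline C$, with induced map $\psi\colon Y''\to Y'$. Some prime divisor $E\subset Y''$ maps onto $\overline C$. Its fibre $F$ over $y$ is a projective variety mapping onto $C$. Let $\deg_F$ denote the degree on $F$ with respect to an ample divisor. By the projection formula there is $b>0$ with $\deg_F\psi^*G=b\,(G\cdot C)$ for all divisors $G$ on $Y'$.

If $G$ is effective near $p^{-1}(y)$, then $\psi^*G-\ord_E(\psi^*G)E$ has nonnegative degree on $F$. Put $c=|\deg_FE|/b$. It follows that the functionals
\[
\theta_0(D)=c\ord_E(\psi^*p^\sharp D),\qquad\theta_1(D)=\theta_0(D)+\mu_C(D)
\]
are nonnegative on divisors effective near $y$. Both take the value $c\ord_E(q)$ on $\dv q$.

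The restriction of $\ord_E$ to $K(Y)$ is a divisorial valuation centred at $y$. Also $v\ge\ord_\fm$ on $R\setminus\fp$, because $R\to\cO_{X,P}$ is local. By Izumi's theorem there is $M>0$ with $c\ord_E\le Mv$ on $R\setminus\fp$. So $Mv-c\ord_E$, applied to local equations at $y$, is a positive functional on the $\QQ$-span of the divisors in $\Div_\eta(Y)$ that are principal near $y$. Extend it to a positive functional $\nu$ on $\Div_\eta(Y)_\QQ$. Then $(\nu+\theta_0)/M$ and $(\nu+\theta_1)/M$ lie in $\Delta_P$, and they differ by $\mu_C/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
The set $\Delta_P$ is convex and closed under pointwise limits. If $0\le D\le\dv q$ near $y$ with $q\in R\setminus\fp$, then $0\le\lambda(D)\le v(q)$ for all $\lambda\in\Delta_P$. So $\Delta_P$ is compact. By Proposition~\ref{prop:exist} it has a rational point $\lambda_0$.

Inside $\Div_\eta(Y)_\QQ$, let $K_1$ be the common kernel of the $\mu_C$ with $C\subset p^{-1}(y)$. Let $K_2$ be the subspace of divisors that are numerically $\QQ$-Cartier at $y$. The $\mu_C$ span a finite-dimensional space, so $K_1$ has finite codimension and its real annihilator $K_1^\perp$ is their span. Let $T$ be the real span of the differences of elements of $\Delta_P$. Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:norm} give, in turn,
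\[
K_1^\perp\subset T\subset K_2^\perp\subset K_1^\perp .
\]
So $\Delta_P$ has nonempty interior in the affine space $\lambda_0+K_2^\perp$. This space has dimension $n_P$ and dense rational points. By convexity, rational points are dense in $\Delta_P$.

Finally, choose $D_1,\dots,D_b\in\Div_\eta(Y)$ spanning $\Div_\eta(Y)_\QQ$ modulo the common kernel of the $\mu_C$ for curves in all fibres of $p$. If $y_P$ lies on none of the $D_i$, then every $\mu_C$ with $C\subset p^{-1}(y_P)$ vanishes on them, and hence on $\Div_\eta(Y)$. In that case $n_P=0$. The remaining $P$ lie in the proper closed subset $\bigcup_i\varphi^{-1}(\Supp D_i)$ of $U$, so there are finitely many.
\end{proof}

\begin{example}\label{ex:disc}
In \S\ref{ex:K3}, let $P\cong T$ be the zero section. An element $\lambda\in\Delta_P$ is determined by its values on cones over divisors of $T$, since these generate $\Cl(Y)$. Those values define a homomorphism $\ell\colon\Pic T\to\RR$ that is nonnegative on effective classes and has $\ell(A)=1$.

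Conversely, given such an $\ell$, put $\lambda(D)=\ell(D'|_P)$, where $D'$ is the strict transform. This satisfies \eqref{eq:Delta} because $P|_P=-A$. Writing $\ell=(1,t_1,t_2)$ in the dual basis, we find $\Delta_P=\{t_1^2+t_2^2\le1\}$.
\end{example}

\subsection{Toric targets}

In the notation of Theorem~\ref{thm:toric}, let $M$ be the dual of $N$, let $\chi^m$ be the character of $m\in M$, and let $D_\rho$ be the divisor of a ray $\rho$.

\begin{lemma}\label{lem:toric}
If condition (c) of Theorem~\ref{thm:toric} holds, then $\Delta_P$ has an element with values in $\frac1r\ZZ$.
\end{lemma}

\begin{proof}
Choose an affine toric chart $Y_\sigma$ containing $y$. Then $\eta$ lies in the orbit of a face $\tau$ of $\sigma$. The homomorphism $m\mapsto v(\chi^m)$ on $M\cap\tau^\perp$ extends to an element $u\in N$. It is nonnegative on $\sigma^\vee\cap\tau^\perp$, so $u\in\sigma-\tau$. Adding a lattice point of $\tau$, we may assume that $u\in\sigma$. By (c), $u=\sum_{\rho\in\sigma(1)}a_\rho\rho$ with $a_\rho\in\frac1r\ZZ_{\ge0}$.

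Let $D\in\Div_\eta(Y)$, and write $D=\dv q+\sum_{\rho\in\sigma(1)}c_\rho D_\rho$ on $Y_\sigma$. The stalk of $\cO(\sum c_\rho D_\rho)$ at $\eta$ is free of rank one and is generated by characters, so one character generates it. Absorbing that character, we may assume that $c_\rho=0$ for $\rho\in\tau(1)$. Then $q\in\cO_{Y,\eta}^*$. Put
\[
\lambda(D)=v(q)+\sum_\rho a_\rho c_\rho\in\tfrac1r\ZZ .
\]
Two such expressions for $D$ differ by a constant multiple of some $\chi^m$ with $m\in\tau^\perp$, and $v(\chi^m)=\sum a_\rho\langle m,\rho\rangle$. So $\lambda$ is well defined and additive, and it satisfies the first condition of \eqref{eq:Delta}.

Suppose that $D$ is effective near $y$. Then $q$ is an $R$-linear combination of characters $\chi^m$ with $\langle m,\rho\rangle\ge-c_\rho$ for all $\rho\in\sigma(1)$. Those with $m\notin\tau^\perp$ vanish at $\eta$. The others have $v(\chi^m)\ge-\sum a_\rho c_\rho$. Hence $\lambda(D)\ge0$.
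\end{proof}

\section{Complete descriptions}\label{sect:descriptions}

\subsection{From orders of vanishing to descriptions}

Let $\Sec_\eta(Y)$ be the group of rational sections $h$ with $(h)\in\Div_\eta(Y)$. By normality it meets $K(Y)^*$ in $\cO_{Y,\eta}^*$. So $\Sec_\eta(Y)/\cO_{Y,\eta}^*$ is a subgroup of $\Cl(Y)$.

\begin{prop}\label{prop:dict}
Let $\varphi\colon X\dashrightarrow Y$ be a rational map of normal varieties.
\begin{enumerate}
\item[(i)] A complete description determines rational points $\lambda_P\in\Delta_P$ by the rule
\[
(\Phi^*h)|_U=\sum_P\lambda_P\bigl((h)\bigr)P\qquad\text{for }h\in\Sec_\eta(Y).
\]
\item[(ii)] Every family of rational points $\lambda_P\in\Delta_P$ comes from a normalised complete description, which is unique up to rescaling.
\item[(iii)] Suppose that $\Cl(Y)$ is finitely generated, that $r$ kills its torsion, and that all $\lambda_P$ have values in $\frac1r\ZZ$. Then the description can be chosen to satisfy Theorem~\ref{thm:main}(v).
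\end{enumerate}
\end{prop}

\begin{proof}
(i) An element $h\in\Sec_\eta(Y)$ is an invertible section of $\cS_Y$ near $\eta$, so $\Phi^*h\in\Rad(X)$. The divisor $(\Phi^*h)|_U$ depends only on $(h)$, because units on $Y$ pull back to units on $U$. The first condition of \eqref{eq:Delta} holds since $\Phi^*$ is a map of $\cO_Y$-algebras. If $(h)$ is effective near $y_P$, then $h$ is a section of $\cS_Y$ near $y_P$, so $\Phi^*h$ has no pole along $P$. This is the second condition.

(ii) Let $W$ be the group of radical sections whose divisor is supported outside $U$. It is divisible, and it is the group of homogeneous units of $\Gamma$. With $W_0=W\cap\Sec(X)$ we have
\[
\Rad(X)=W\times\Div(U)_\QQ,\qquad\Sec(X)=W_0\times\Div(U).
\]
We first extend $\varphi^*\colon\cO_{Y,\eta}^*\to\Sec(X)$ to a homomorphism $\theta\colon\Sec_\eta(Y)\to\Rad(X)$. The first component extends because $W$ is divisible. For the second component take $\sum_P\lambda_P((h))P$. This sum is finite, since only divisors $P\subset\varphi^{-1}(\Supp(h))$ contribute.

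Let $V\subset Y$ be open. If $\eta\notin V$, then $\varphi^{-1}(V)$ is empty and there is nothing to define. Otherwise, for nonzero homogeneous $h\in\cS_Y(V)$ put
\begin{equation}\label{eq:Phi}
\Phi^*h=\begin{cases}\theta(h)&\text{if }\eta\notin\Supp(h),\\0&\text{if }\eta\in\Supp(h).\end{cases}
\end{equation}
By \eqref{eq:Delta} this is a section of $\cR_X$ on $\varphi^{-1}(V)$. The rule commutes with restriction. It is multiplicative because all the divisors involved are effective near $\eta$.

To check additivity, fix a degree. If some $g\in\Sec_\eta(Y)$ has this degree, then each section of this degree is $qg$ with $q\in\cO_{Y,\eta}$, and \eqref{eq:Phi} sends it to $\varphi^*(q)\theta(g)$. If there is no such $g$, all sections of this degree go to zero. In both cases the rule is $\cO_Y$-linear. So it defines a normalised complete description.

Conversely, by \eqref{eq:loc} every normalised complete description has the form \eqref{eq:Phi}. Two choices of $\theta$ with the same $\lambda_P$ differ by a homomorphism $\Sec_\eta(Y)/\cO_{Y,\eta}^*\to W$. It extends to $\Cl(Y)$ by divisibility, so it is a rescaling. Rescalings do not change the $\lambda_P$.

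(iii) Write $\Sec_\eta(Y)/\cO_{Y,\eta}^*$ as a direct sum of cyclic groups, generated by the classes of $h_1,\dots,h_b$. We choose the first component of $\theta$ as follows. If the class of $h_i$ has infinite order, send $h_i$ to $1$. If it has finite order $e_i$, send $h_i$ to an $e_i$-th root of the $W_0$-component of $\varphi^*(h_i^{e_i})$. Each $e_i$ divides $r$, so $\theta(h_i)^r\in\Sec(X)$ for all $i$. Every value of $\theta$ is an element of $K(X)^*$ times a Laurent monomial in the $\theta(h_i)$, whose exponents we may reduce modulo $r$ at the cost of a rational section.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r_0$ from Proposition~\ref{prop:exist}. If $\Cl(Y)$ is finitely generated, let $r$ be $r_0$ times the exponent of its torsion subgroup. Otherwise let $r=r_0$. For each $P$ choose $\lambda_P\in\Delta_P$ with values in $\frac1r\ZZ$. Proposition~\ref{prop:dict} gives a normalised complete description satisfying (v).

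The algebra $\cR_X$ is an integral extension of $\cS_X$, so the lifts in (i) exist. Part (i) then holds because $\Phi\colon\widetilde U\to\widehat Y$ lies over $\varphi$. Part (ii) follows from \eqref{eq:Delta}: if $D$ has local equation $q$ at $y_P$, then $\lambda_P(D)=\ord_P\varphi^*q$. Parts (iii) and (iv) are proved for all complete descriptions in Section~\ref{sect:geometry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i) and (iii)]
Part (i) is Proposition~\ref{prop:dict}.

Suppose that $Y$ is numerically $\QQ$-factorial. Then each $\Delta_P$ is a point, so it suffices to show that every complete description is normalised. Let $f\in S[Y]$ be homogeneous with $\eta\in\Supp(f)$. Corollary~\ref{cor:nil}, applied at $\eta$, gives $1=\sum m_iq_i$, where the $m_i\in\cO_{Y,\eta}$ vanish at $\eta$ and $q_i\in\cO_Y(n(f))_\eta$. Each $q_if^n$ is a section of $\cS_Y$ near $\eta$, so
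\[
(\Phi^*f)^n=\sum\varphi^*(m_i)\,\Phi^*(q_if^n)=0.
\]
Nonzero homogeneous sections lie in the group $\Rad(X)$, so $\Phi^*f=0$.

Conversely, suppose that some divisor is not numerically $\QQ$-Cartier at a point $y$. Let $X$ be the normalised blow up of the closure of $y$, and choose $P$ with $y_P=y$. Then $\Div_\eta(Y)=\Div(Y)$ and $n_P>0$. By parts (i) and (ii), the map $X\to Y$ has infinitely many complete descriptions up to rescaling.
\end{proof}

\subsection{The order of the roots}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The torsion subgroup of $\Cl(Y)$ is dual to $N'/\sum\ZZ\rho$, so (c) implies that $r$ kills it. Thus (c) implies (a), by Lemma~\ref{lem:toric} and Proposition~\ref{prop:dict}(iii). Clearly (a) implies (b).

Assume (b). Given $u\in N'$, let $\varphi\colon\mathbb A^1\dashrightarrow Y$ be the corresponding one-parameter subgroup, and take a description as in (b). Let $f_\rho\in S[Y]$ be an equation of $D_\rho$. Since $\eta$ lies in the torus, $\Phi^*f_\rho$ is nonzero. Let $a_\rho\in\frac1r\ZZ$ be its order at the origin.

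For $m\in M$, the function $\chi^m$ equals $\prod f_\rho^{\langle m,\rho\rangle}$ times a unit of $Y$. A unit of $Y$ is a constant times a character orthogonal to $N'$, so its pullback is constant. Taking orders at the origin gives $u=\sum a_\rho\rho$. This proves the first inclusion in (c).

If $u\in\sigma$, then $\varphi$ is regular at the origin and sends it into $Y_\sigma$. So all $a_\rho$ are nonnegative. For $\rho\notin\sigma(1)$ the section $f_\rho$ is invertible on $Y_\sigma$, so $a_\rho=0$. This proves the second inclusion.
\end{proof}

Outside $U$, the order of the roots can be unbounded when $\Cl(Y)$ is not finitely generated.

\begin{example}\label{ex:elliptic}
Let $X$ be a complex elliptic curve with origin $o$, and let $z$ be a point of infinite order. Put $Y=X\setminus\{o,z\}$, which has only constant units, and let $\varphi\colon X\dashrightarrow Y$ be the identity. For $n\ge2$ choose $z_n$ with $nz_n=z$. There is a function $q$ with divisor $n[z_n]-[z]-(n-1)[o]$. If $f\in S[Y]$ is an equation of $z_n$, then $f^n$ is a constant multiple of $q$. So $\Phi^*f$ has order $-1/n$ at $z$ in every complete description.
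\end{example}

\section{Images and preimages}\label{sect:geometry}

Here $\Phi$ is any complete description of $\varphi$. We use the following standard fact. If a section of a quasicoherent sheaf on a quasicompact scheme vanishes where a function $g$ is nonzero, then a power of $g$ kills it.

\subsection{Images of subschemes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $J$ be the ideal in the statement, and let $Y_g$ be affine. We must show that $q\in\cO_Y(Y_g)$ lies in $J[g^{-1}]$ exactly when $\varphi^*q$ is a section of $\cI_A$ on $\varphi^{-1}(Y_g)$.

The algebras $\cR_X$ and $\cS_X$ agree in all degrees belonging to $\Cl(X)$. So $I_A\cR_X$ and $I_A\cS_X$ have the same degree zero part, namely $\cI_A$. Suppose that $g^nq\in J$. Since $\Phi^*g$ is invertible on $\varphi^{-1}(Y_g)$, the function $\varphi^*q$ is a section of $I_A\cR_X$ there. It has degree zero, so it is a section of $\cI_A$.

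Conversely, suppose that $\varphi^*q$ is a section of $\cI_A$, and choose $n$ with $f=g^nq\in S[Y]$. Let $\widetilde A\subset\widetilde U$ be the closed subscheme cut out by $I_A$. By \eqref{eq:affine}, the locus in $\widetilde U$ where $\Phi^*g$ is nonzero is exactly the preimage of $Y_g$. So $\Phi^*f$ vanishes on this locus in $\widetilde A$. As $\widetilde A$ is quasicompact, $\Phi^*(g^lf)$ vanishes on $\widetilde A$ for some $l$. Thus $g^{l+n}q\in J$.
\end{proof}

\begin{rem}\label{rem:span}
The formula in \cite{BB} takes $I_A$ saturated, that is, $I_A=H^0(X,I_A\cS_X)$, and uses the span $I_A\Gamma$ in place of $H^0(U,I_A\cR_X)$. The two agree when $U=X$, because $\cR_X$ is a free $\cS_X$-module. A basis consists of the pairs $(u,D)$, where $u$ runs over coset representatives of $\cO(X)^*$ in its divisible hull and $D$ has coefficients in $[0,1)$.

They also give the same subscheme of $Y$ when $X$ is $\QQ$-factorial. Let $Y_g$ be affine with $\Phi^*g\ne0$. Let $e\in S[X]$ be an equation of the divisorial part of $X\setminus U$; it is a unit of $\Gamma$. Choose $a,b>0$ so that $h=(\Phi^*g)^ae^b$ lies in $S[X]$ and $X_h\subset X_e$. Outside codimension two, $\varphi$ maps $X_h$ into the affine variety $Y_g$, so $X_h\subset U$. Since $(h)$ is $\QQ$-Cartier, $h$ is nonzero exactly over $X_h$. So each element of $H^0(U,I_A\cR_X)$ is multiplied by a power of $h$ into $H^0(X,I_A\cR_X)\subset I_A\Gamma$. The two ideals of $S[Y]$ therefore agree after inverting $g$.

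In general the span is not enough, even for toric varieties. Let $X$ be the cone of \S\ref{ex:conifold}, with coordinates $x_1,\dots,x_4$, and let $\varphi=[x_1,x_2]\colon X\dashrightarrow\PP^1$. The saturated ideal $I_A=\langle x_3,x_4\rangle$ defines the vertex, which lies outside $U$. So the image is empty, whereas $(\Phi^*)^{-1}(I_A\Gamma)=0$.
\end{rem}

\subsection{Preimages of subschemes}

The ideal $I_B$ plays the role for subschemes that the module $\Gamma_*$ plays for sheaves in \cite{Ma}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Let $I\subset S[Y]$ be a homogeneous ideal, and let $V\subset Y$ be an open set on which
\begin{equation}\label{eq:degzero}
I\cS_Y=\cI_B\cS_Y .
\end{equation}
By \eqref{eq:affine} and the quasicompactness of $\widehat Y$, we have $I_B[g^{-1}]=\cI_B(Y_g)S[Y][g^{-1}]$ for each affine $Y_g$. So $I_B$ satisfies \eqref{eq:degzero} on $V=Y$, and in particular it defines $B$. If $V$ is locally factorial, then every graded piece of $\cS_Y|_V$ is locally generated by an invertible section. Every homogeneous ideal sheaf on $V$ is then generated by its degree zero part, so \eqref{eq:degzero} holds for any $I$ defining $B$.

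It remains to show that \eqref{eq:degzero} makes $J=\Phi^*(I)\Gamma\cap S[X]$ define $\varphi^{-1}(B)$ on $\varphi^{-1}(V)$. Take affine open sets $Y_g\subset V$ and $X_h\subset\varphi^{-1}(Y_g)$. By \eqref{eq:loc}, $\Gamma[h^{-1}]=\cR_X(X_h)$. Localisation commutes with finite intersections, so the degree zero part of $J[h^{-1}]$ is that of $\Phi^*(I)\cR_X(X_h)$. Since $\Phi^*g$ is invertible on $X_h$, equation \eqref{eq:degzero} gives
\[
\Phi^*(I)\,\cR_X(X_h)=\varphi^*\bigl(\cI_B(Y_g)\bigr)\,\cR_X(X_h).
\]
The generators on the right have degree zero. So the degree zero part is $\varphi^*(\cI_B(Y_g))\,\cO_X(X_h)$, which is the ideal of $\varphi^{-1}(B)$ on $X_h$.
\end{proof}

\end{document}
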